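# Limits of phonon engineering for the pure dephasing of excitons in quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bulk crystal, acoustic phonons dephase an exciton only partially. We determine how much more coherence can be retained when the surroundings of the quantum dot are designed freely. We use the independent boson model with deformation potential coupling, at any temperature and coupling strength, and admit every stable harmonic structure outside a region of unmodified crystal. Until the first acoustic echo, the modulus of the polarization lies between its values for a free and for a clamped boundary. For the residual coherence, every structure is matched or outperformed by a single massless spring, so phononic band gaps bring no advantage of their own. For a small spherical dot at the center of an unmodified ball of radius $R$, a rigid wall is exactly optimal. For a small dot of any shape, the largest possible reduction of the Huang–Rhys factor below its bulk value is $3.51\,\alpha c^2/R^2$ at zero temperature and $(9\pi/5)\,\alpha k_BTc/\hbar R$ for $k_BT\gg\hbar c/R$, to leading order in the dot size. Here $c$ is the sound velocity and $\alpha\omega^3$ is the bulk spectral density at low frequency.

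## I. Introduction

Excitons in quantum dots (QDs) serve as qubits and as sources of single photons. After a short laser pulse, the lattice relaxes around the exciton and part of the polarization is lost within picoseconds. The part that survives, the residual coherence, gives the weight of the zero phonon line (ZPL). It limits both ultrafast gates and the efficiency of sources of indistinguishable photons [1].

For bulk phonons this process is well understood. Krummheuer, Axt and Kuhn [2] calculated the line shapes. Pazy [3] derived zero temperature expressions for anisotropic dots, with a dephasing time $2\sigma/c$ for a wave function of size $\sigma$ and a residual coherence $e^{-S}$ with explicit Huang–Rhys factor $S$.

Other acoustic environments have been treated one geometry at a time: nanocrystals [4], surfaces and slabs [5], and nanowires [6]. The closest work to ours is that of Tighineanu and co-authors [7]. They compared spheres, wires and membranes, found that wires and membranes lose the residual coherence at finite temperature, and proposed clamping as a remedy. Dreeßen and co-authors [8] found numerically that a stiff, light cladding brings a waveguide back towards bulk performance. Phononic crystals are also studied as a means of controlling one-phonon relaxation [9].

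These calculations leave open whether some structure, for instance one with a wide band gap, could do much better than bulk. An upper bound on $S$ for a given crystal is known [10]. To our knowledge, no lower bound valid for all structures is available.

We derive such a bound and show that it is sharp. Limits that hold for all structures are familiar in optics [11], and we borrow from work on Casimir–Polder forces [12] the idea of using positivity at imaginary frequencies. The variational comparison of free and clamped boundaries is classical [13]. It does not suffice here, because $S$ involves a *difference* of two response functions. The new step is an inequality that controls this difference.

The model is set up in Sec. II. Section III bounds the polarization at early times. Section IV treats the residual coherence, first for any geometry and then for a spherical region around the dot. Section V summarizes the results and their scope. The longer derivations are in the appendices.

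## II. The model

As in Ref. [3], we keep only the exciton ground state $|X\rangle$ and describe the crystal around the dot as a homogeneous isotropic medium. It has density $\rho$, bulk modulus $K>0$, shear modulus $\mu>0$, and longitudinal sound velocity $c$, with $\rho c^2=K+4\mu/3$. We assume this description only inside a bounded Lipschitz domain $\Omega$, the *host*. The Hamiltonian is

$$
H=H_{\rm ph}+\big[E_X-F(u)\big]\,|X\rangle\langle X|,\qquad F(u)=-\int w\;\nabla\!\cdot u\;d^3r. \tag{2.1}
$$

Here $u$ is the displacement field and $w=D_e|\phi^e|^2-D_h|\phi^h|^2$ contains the deformation potentials and the envelope functions. We take $w$ smooth, with compact support in $\Omega$. The electron and hole envelopes are otherwise arbitrary. They may be anisotropic, or displaced from each other by an electric field.

The mass norm in the host is $\|u\|^2=\rho\int_\Omega|u|^2$. Twice the elastic energy of the host is

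$$
\mathcal E_\Omega(u)=\int_\Omega\Big[K(\nabla\!\cdot u)^2+2\mu\,|\varepsilon^{\rm dev}(u)|^2\Big]d^3r ,
$$

where $\varepsilon^{\rm dev}$ is the traceless part of the strain $\varepsilon$.

An *environment* consists of further coordinates $\xi$, in a Hilbert space with mass norm $\|\xi\|$, and a nonnegative quadratic form $\mathcal E_{\rm out}(b,\xi)$. Here $b$ denotes the boundary values of $u$. The form is defined on a linear space of admissible pairs $(b,\xi)$, which allows for rigid constraints. For $v=(u,\xi)$ with $u\in H^1(\Omega)$, we put

$$
\mathcal E(v)=\mathcal E_\Omega(u)+\mathcal E_{\rm out}(b,\xi),\qquad \|v\|^2=\|u\|^2+\|\xi\|^2 .
$$

We require only that $\mathcal E$ be closed and densely defined. It then defines a dynamical matrix $L\ge0$, whose eigenvalues are the squared phonon frequencies of $H_{\rm ph}$.

This class contains claddings, membranes, phononic crystals, disordered media, attached resonators, and damping by oscillator baths. Three members have their own labels:

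- the infinite crystal (bulk);
- the free host (fr), with nothing attached;
- the clamped host (cl), with $b=0$.

### A. Polarization and susceptibility

Write $F(v)=\langle f,v\rangle$ with $f=(\nabla w/\rho,\,0)$, and let $dm(\omega)$ be the spectral measure of $\sqrt L$ in the vector $f$. For thermal phonons, the normalized linear polarization after a $\delta$ pulse is $P(t)=e^{-iE_Xt/\hbar-\Phi(t)}$, where [14]

$$
\Phi(t)=\int\frac{dm(\omega)}{2\hbar\omega^3}\Big[\coth\frac{\hbar\omega}{2k_BT}\,(1-\cos\omega t)+i(\sin\omega t-\omega t)\Big]. \tag{2.2}
$$

The long-time average of ${\rm Re}\,\Phi$ is the Huang–Rhys factor

$$
S=\int\frac{dm(\omega)}{2\hbar\omega^3}\coth\frac{\hbar\omega}{2k_BT}\ \le\ \infty . \tag{2.3}
$$

We call $e^{-S}$ the residual coherence. It is the limit of $|P(t)|$ whenever that limit exists, and the geometric time average of $|P(t)|$ otherwise.

Our basic quantity is the mechanical susceptibility at imaginary frequency $i\nu$, $\nu\geq0$:

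$$
\chi(\nu)=\int\frac{dm(\omega)}{\omega^2+\nu^2}=\sup_v\Big[2F(v)-\mathcal E(v)-\nu^2\|v\|^2\Big]. \tag{2.4}
$$

Restricting the supremum to $b=0$ and $\xi=0$ gives the clamped value. Dropping all exterior terms and constraints gives the free value. Therefore

$$
\chi_{\rm cl}(\nu)\le\chi(\nu)\le\chi_{\rm fr}(\nu)\le K^{-1}\!\int w^2\,d^3r. \tag{2.5}
$$

In particular, $dm$ has no weight at $\omega=0$, and $\Phi(t)$ is finite in every environment.

We denote the Matsubara sum of a function $G(\nu)$ by

$$
\mathcal M[G]=\frac{k_BT}{\hbar^2}\sum_{n=-\infty}^{\infty}G\Big(\frac{2\pi|n|k_BT}{\hbar}\Big),\qquad\text{or}\qquad \mathcal M[G]=\frac1{\pi\hbar}\int_0^\infty G\,d\nu\quad\text{at }T=0 .
$$

Since $\mathcal M[(\omega^2+\nu^2)^{-1}]=\coth(\hbar\omega/2k_BT)/2\hbar\omega$, we have

$$
S=\mathcal M[s],\qquad s(\nu)=\int\frac{dm(\omega)}{\omega^2(\omega^2+\nu^2)}=\frac{\chi(0)-\chi(\nu)}{\nu^2}. \tag{2.6}
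$$

The value $s(0)$ is the monotone limit as $\nu\to0$. An inequality for $s$ at all $\nu>0$ thus gives an inequality for $S$ at all temperatures. Because of the minus sign in Eq. (2.6), the bounds (2.5) do not identify the best environment.

## III. Dephasing time

Let $t_0=2\,{\rm dist}({\rm supp}\,w,\partial\Omega)/c$ be the time of the first echo. Before $t_0$, no emitted phonon can have returned to the dot. The environment still affects $|P|$, because it shapes the thermal and zero-point fluctuations that are already present.

**Result 1.** *For any dot, host and temperature, and for $0\le t\le t_0$, the phase of $P(t)$ does not depend on the environment. Any two environments satisfy*

$$
{\rm Re}\,\Phi_1(t)-{\rm Re}\,\Phi_2(t)=\mathcal M\Big[\frac{\cosh\nu t-1}{\nu^2}\,\big(\chi_1(\nu)-\chi_2(\nu)\big)\Big]. \tag{3.1}
$$

*Consequently $|P_{\rm fr}(t)|\le|P(t)|\le|P_{\rm cl}(t)|$.*

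Equation (3.1) is derived in Appendix A, and the two inequalities then follow from Eq. (2.5). Both are sharp, since the free and clamped hosts belong to the class. If the dot is small compared with its distance from the boundary, this time interval contains the whole initial decay studied in Ref. [3].

## IV. Residual coherence

### A. Host of any shape

By a *single spring* we mean an environment with no coordinates $\xi$ and with $\mathcal E_{\rm out}=k\,\ell(b)^2$, where $\ell$ is one bounded linear functional of the boundary displacement. The value $k=\infty$ stands for the constraint $\ell(b)=0$.

**Result 2.** *For any dot, host and environment, there is a single spring whose Huang–Rhys factor is no larger than that of the environment, simultaneously at all temperatures.*

The construction is given in Appendix B 1. The spring reproduces the static reaction of the environment and discards everything else.

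Equation (2.4) also shows the role of inertia. Removing mass at fixed elastic energy leaves $\chi(0)$ unchanged and can only increase $\chi(\nu)$, so it never increases $S$. Band gaps, Bragg mirrors and resonators all rely on inertia. None of them improves on its own static stiffness.

We next compare an arbitrary environment with the clamped host. Let $\mathcal N_\nu$ be the space of fields $U\in H^1(\Omega)$ that solve the source-free elastic equation at frequency $i\nu$. That is,

$$
\mathcal E_\Omega(U,z)+\nu^2\langle U,z\rangle=0\qquad\text{for all }z\in H_0^1(\Omega).
$$

For $U\in\mathcal N_\nu$, let $\bar U\in\mathcal N_0$ be the static solution with the same boundary values. We claim that for every environment, every $\nu>0$ and every real $\gamma$ with $|\gamma|\le1$,

$$
s(\nu)\ \ge\ s_{\rm cl}(\nu)-\frac{\Lambda^2}{\nu^4},\qquad \Lambda=\sup_{U\in\mathcal N_\nu}\frac{|F(U)-\gamma F(\bar U)|}{\|U\|}. \tag{4.1}
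$$

To prove this, let $(u,\xi)$ be the maximizer in Eq. (2.4) at frequency $\nu$. Split $u=z+U$ with $z\in H_0^1$ and $U\in\mathcal N_\nu$. The two parts are orthogonal with respect to $\mathcal E_\Omega+\nu^2\|\cdot\|^2$. Dropping the term $-\nu^2\|\xi\|^2$ gives

$$
\chi(\nu)\le\chi_{\rm cl}(\nu)+2F(U)-\mathcal E_\Omega(U)-\mathcal E_{\rm out}(b,\xi)-\nu^2\|U\|^2 .
$$

For $\chi(0)$, use the trial state $(z_0+\gamma\bar U,\ \gamma\xi)$, where $z_0$ is the static solution of the clamped host. This state is admissible, because its boundary value is $\gamma b$. The field $\bar U$ minimizes $\mathcal E_\Omega$ at fixed boundary values, and $\gamma^2\le1$. Hence

$$
\chi(0)\ge\chi_{\rm cl}(0)+2\gamma F(\bar U)-\mathcal E_\Omega(U)-\mathcal E_{\rm out}(b,\xi).
$$

On subtracting the two inequalities, the unknown energy of the environment cancels:

$$
\nu^2\,(s-s_{\rm cl})\ \ge\ \nu^2\|U\|^2-2\Lambda\|U\|\ \ge\ -\Lambda^2/\nu^2 .
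$$

This is Eq. (4.1).

### B. Spherical dot

From now on, $\Omega$ is the ball of radius $R$ about the origin. The results apply to every structure whose nearest interface is at least a distance $R$ from the origin.

We use $\kappa=\nu/c$, $x=\kappa R$, and the functions

$$
i_0(x)=\frac{\sinh x}{x},\qquad i_1(x)=\frac{x\cosh x-\sinh x}{x^2},\qquad k_1(x)=\frac{(1+x)e^{-x}}{x^2}.
$$

We also define

$$
W=\int w\,d^3r=D_e-D_h,\qquad W_\kappa=\int w\,i_0(\kappa r)\,d^3r,\qquad \alpha=\frac{W^2}{4\pi^2\hbar\rho c^5},
$$

and assume $W\ne0$.

**Result 3.** *Let $w$ be spherically symmetric, with*

$$
\Big|\int w\,r^{2j}\,d^3r\Big|\le\frac{3}{2j+3}\,|W|\,R^{2j},\qquad j=1,2,\dots \tag{4.2}
$$

*Then every environment, symmetric or not, satisfies at every temperature*

$$
S\ \ge\ S_{\rm cl}=S_{\rm bulk}-\Delta, \tag{4.3}
$$

*where*

$$
\Delta=\frac{\pi\hbar\alpha c}{R}\,\mathcal M[g_w],\qquad g_w=\frac3{x^2}-\Big(\frac{W_\kappa}{W}\Big)^2\,\frac{x\,k_1(x)}{i_1(x)}. \tag{4.4}
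$$

Condition (4.2) says that the moments of $w$ do not exceed those of a uniform distribution over the host. It holds whenever $w$ has one sign and $|w|$ decreases with $r$. It also holds for every sufficiently small dot, as shown in Sec. IV C.

For the proof, take $U\in\mathcal N_\nu$. Its dilatation $\theta=\nabla\!\cdot U$ obeys $\nabla^2\theta=\kappa^2\theta$. The mean of $\theta$ over the sphere of radius $r$ is therefore $\theta(0)\,i_0(\kappa r)$. With $V$ the volume of the host,

$$
F(U)=-\theta(0)\,W_\kappa,\qquad \oint U\cdot dA=\int_\Omega\theta\,d^3r=\theta(0)\,V\,\frac{3i_1(x)}{x}.
$$

The same formulas hold for $\bar U$ with $\kappa=0$, and $\bar U$ has the same boundary flux as $U$. Thus, for all $U\in\mathcal N_\nu$,

$$
F(U)=\gamma F(\bar U),\qquad \gamma=\frac{W_\kappa}{W}\,\frac{x}{3i_1(x)}. \tag{4.5}
$$

Now compare the two series

$$
W_\kappa=\sum_{j\ge0}\frac{\kappa^{2j}}{(2j+1)!}\int w\,r^{2j}\,d^3r,\qquad \frac{3i_1(x)}{x}=\sum_{j\ge0}\frac{x^{2j}}{(2j+1)!}\,\frac{3}{2j+3}.
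$$

Condition (4.2) gives $|\gamma|\le1$ term by term. Equation (4.1) then applies with $\Lambda=0$, so $S\ge S_{\rm cl}$. The value of $S_{\rm cl}$ is calculated in Appendix B 2.

### C. Dot of any shape

Let $w$ now be arbitrary, with support in $r\le r_0$. Write $w=w_0+w_1$, where $w_0$ is the spherical average of $w$. The quantities $W$, $W_\kappa$ and $\Delta$ depend only on $w_0$. We measure the size and the asymmetry of the dot by

$$
\eta=\frac{r_0}{R}\,\frac{\int|w|\,d^3r}{|W|},\qquad \delta=\frac{\int|w_1|\,r\,d^3r}{|W|\,R}\ \le\ 2\eta .
$$

For $\eta\le1/2$, the left side of Eq. (4.2) is at most $|W|(\eta R)^{2j}$, so $w_0$ satisfies that condition.

For a point-like dot, Eq. (4.4) becomes

$$
\Delta_0(R,T)=\frac{\pi\hbar\alpha c}{R}\,\mathcal M[g],\qquad g(x)=\frac3{x^2}-\frac{x(1+x)e^{-x}}{x\cosh x-\sinh x}. \tag{4.6}
$$

**Result 4.** *Let $\eta\le1/2$, and let $S_{\min}$ be the infimum of $S$ over all environments. There is a constant $C$, depending only on $\mu/K$, such that at every temperature*

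$$
S_{\rm bulk}-\Delta-C\delta^2\Delta_0\ \le\ S_{\min}\ \le\ S_{\rm bulk}-\Delta. \tag{4.7}
$$

*Moreover, uniformly in the temperature and in the shape of the dot,*

$$
S_{\rm bulk}-S_{\min}=\Delta_0(R,T)\,\big[1+O(\eta^2)\big]. \tag{4.8}
$$

The upper bound in Eq. (4.7) is attained by the infinite crystal with the single constraint $\oint u\cdot dA=0$ at $r=R$. This environment is rotationally invariant, so $w_0$ and $w_1$ contribute separately. The constraint clamps the radial fields, to which $w_0$ couples. It leaves unchanged the orthogonal complement of these fields, to which $w_1$ couples.

The lower bound and Eq. (4.8) are derived in Appendix B 3. Appendix B 4 shows that the value $S_{\rm bulk}-\Delta$ is also approached by a shell of large finite stiffness, for which $|P(t)|$ has a true limit.

The function $g$ is positive, because $x^2k_1(x)<1$ and $i_1(x)>x/3$. It satisfies $g(0)=9/5$ and $g(x)<3/x^2$, and it approaches $3/x^2$ exponentially fast. At zero temperature,

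$$
\Delta_0=I\,\frac{\alpha c^2}{R^2},\qquad I=\int_0^\infty g(x)\,dx\approx3.51. \tag{4.9}
$$

For the numerical value, Simpson's rule with step $1/2$ gives $2.524$ on $[0,3]$, and the tail contributes $0.984$. For $T>0$, using $g<3/x^2$ in the terms with $n\ne0$ gives

$$
\Delta_0\le\frac{9\pi}{5}\,\frac{\alpha k_BT\,c}{\hbar R}+\frac\pi4\,\frac{\alpha\hbar c^3}{k_BT\,R^3}. \tag{4.10}
$$

This is an equality up to terms exponentially small in $k_BTR/\hbar c$.

### D. Size of the effect

Consider a spherical Gaussian dot with form factor $e^{-q^2\sigma^2/2}$, with the far tails cut off. In bulk, $S=\alpha c^2/2\sigma^2$ at $T=0$, and $S=\sqrt\pi\,\alpha k_BTc/\hbar\sigma$ for $k_BT\gg\hbar c/\sigma$. To leading order in $\sigma/R$, the largest fraction of $S$ that any structure can remove is

$$
\frac{S_{\rm bulk}-S_{\min}}{S_{\rm bulk}}\simeq
\begin{cases}7.0\,(\sigma/R)^2, & T=0,\\[2pt] 3.2\,\sigma/R, & k_BT\gg\hbar c/\sigma .\end{cases} \tag{4.11}
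$$

No material constant enters these ratios.

The GaAs parameters of Ref. [3] are $|W|=9.8$ eV, $\rho=5.3$ g/cm$^3$ and $c=4.8$ km/s. They give $\alpha=0.044$ ps$^2$ and the values in Table I. For comparison, Ref. [3] reports $S_{\rm bulk}\approx0.022$ at zero temperature and zero field.

**Table I.** Largest reduction $\Delta_0$ of the Huang–Rhys factor for a small GaAs dot, from Eqs. (4.9) and (4.10). The residual coherence can exceed its bulk value by at most the factor $e^{\Delta_0[1+O(\eta^2)]}$.

| $R$ (nm) | $T=0$ | $T=4$ K |
|---|---|---|
| 50 | $1.4\times10^{-3}$ | $1.3\times10^{-2}$ |
| 80 | $5.5\times10^{-4}$ | $7.8\times10^{-3}$ |
| 160 | $1.4\times10^{-4}$ | $3.9\times10^{-3}$ |

## V. Summary

We have extended the calculation of deformation potential dephasing from the bulk crystal to all harmonic environments, at all temperatures. The early decay is bounded sharply by the free and clamped hosts. The optimal residual coherence is given exactly by Eq. (4.3) for a spherical dot. For a small dot of any shape it is given by Eq. (4.8), with the exact leading coefficient.

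The bulk value, which the cladded structures of Refs. [7,8] approach, can therefore be exceeded, but only by a small and explicit amount. Consider a dot at the center of a 160 nm membrane at 4 K, with the surrounding ball of radius 80 nm left intact. No patterning or cladding can raise its residual coherence by more than about 0.8% above the bulk value. A large gain requires stiff interfaces within a few dot radii.

These results concern linear deformation potential coupling to harmonic phonons in an isotropic host. They do not cover piezoelectric or Fröhlich coupling. They also do not restrict the benefit of a band gap for slow adiabatic pulses, for one-phonon relaxation [9], or for the ZPL width caused by quadratic coupling [15]. We have not evaluated the constant $C$ in Eq. (4.7).

## Appendix A: Calculation of $\Phi(t)$

Let $\psi$ solve $\partial_t^2\psi=c^2\nabla^2\psi$ in all space, with $\psi(0)=w$ and $\partial_t\psi(0)=0$. For $|t|<t_0/2$, the field $\nabla\psi/\rho$ is smooth, has compact support in $\Omega$, and solves the elastic wave equation.

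In every environment, the vector $(\nabla\psi/\rho,0)$ thus lies in the domain of $L$ and solves $\ddot v=-Lv$. By uniqueness, it equals $\cos(t\sqrt L)f$. It follows that

$$
\Gamma(t)\equiv\int\cos\omega t\;dm(\omega)=2\,\|\cos(t\sqrt L/2)f\|^2-\|f\|^2
$$

is independent of the environment for $0\le t\le t_0$.

By Eq. (2.2), ${\rm Im}\,\Phi$ vanishes at $t=0$ together with its first two derivatives, and its third derivative is $-\Gamma/2\hbar$. This proves the statement about the phase.

The real part is ${\rm Re}\,\Phi(t)=\mathcal M[Q_\nu(t)]$, where

$$
Q_\nu(t)=\int\frac{1-\cos\omega t}{\omega^2(\omega^2+\nu^2)}\,dm(\omega)\ \le\ \chi(0)\min\Big(\frac{t^2}{2},\frac{2}{\nu^2}\Big).
$$

The bound ensures that the Matsubara sum converges. Differentiating with respect to $t$ gives

$$
Q_\nu''''-\nu^2Q_\nu''=-\Gamma,\qquad Q_\nu(0)=Q_\nu'(0)=Q_\nu'''(0)=0,\qquad Q_\nu''(0)=\chi(\nu).
$$

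The difference of $Q_\nu$ between two environments solves the homogeneous equation on $[0,t_0]$. It therefore equals $(\chi_1-\chi_2)(\cosh\nu t-1)/\nu^2$. Applying $\mathcal M$ gives Eq. (3.1).

## Appendix B: Calculation of $S$

### 1. Reduction to a single spring

Equation (2.4) gives $F(v)^2\le\chi(0)\,\mathcal E(v)$. Regard $\mathcal E(v)$ as the squared norm of $\big(\varepsilon(u),(b,\xi)\big)$ in a direct sum of two Hilbert spaces. The first is the space of strain fields with the elastic energy norm. The second is the completion of the admissible pairs with respect to $\mathcal E_{\rm out}$, modulo null vectors.

By the Riesz theorem, there are vectors $y_1$ and $y_2$ in these spaces such that, for all admissible $v$,

$$
F(u)=\big(y_1,\varepsilon(u)\big)+\big(y_2,(b,\xi)\big),\qquad |y_1|^2+|y_2|^2\le\chi(0).
$$

The functional $\ell=F(u)-(y_1,\varepsilon(u))$ is bounded on $H^1(\Omega)$ and vanishes on $H^1_0(\Omega)$. It therefore depends only on $b$. On admissible pairs it obeys $\ell(b)^2\le|y_2|^2\,\mathcal E_{\rm out}(b,\xi)$.

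Take the single spring with this $\ell$ and with $k=|y_2|^{-2}$, and mark its quantities by a prime. Its energy form is closed by Korn's inequality. For any state $(u,\xi)$ of the original structure, $u$ is a state of the spring structure with no larger energy and no larger mass norm. Hence $\chi'(\nu)\ge\chi(\nu)$.

On the other hand, the Cauchy–Schwarz inequality gives

$$
F(u)^2=\big[(y_1,\varepsilon(u))+\ell(b)\big]^2\le\big(|y_1|^2+|y_2|^2\big)\,\mathcal E'(u),
$$

so $\chi'(0)\le\chi(0)$. By Eq. (2.6), $s'(\nu)\le s(\nu)$ for all $\nu$. This proves Result 2.

### 2. The clamped sphere

In bulk, the maximizer of Eq. (2.4) is

$$
u_\nu=\nabla\varphi,\qquad \varphi=\frac{G_\kappa*w}{\rho c^2},\qquad G_\kappa(r)=\frac{e^{-\kappa r}}{4\pi r}. \tag{B1}
$$

For spherical $w$, outside its support, $\varphi=W_\kappa G_\kappa(r)/\rho c^2$. Thus $\varphi'(R)=-\kappa^2W_\kappa k_1(x)/4\pi\rho c^2$.

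The clamped solution is obtained by adding $A\,i_0(\kappa r)$ to $\varphi$ so that the derivative at $R$ vanishes. This requires $A=\kappa W_\kappa k_1(x)/[4\pi\rho c^2\,i_1(x)]$. At the maximizer, $\chi=F(u)=-\int w\,\nabla^2\varphi$. Therefore

$$
\chi_{\rm bulk}(\nu)-\chi_{\rm cl}(\nu)=A\kappa^2W_\kappa=\frac{\kappa^3W_\kappa^2}{4\pi\rho c^2}\,\frac{k_1(x)}{i_1(x)}. \tag{B2}
$$

As $\nu\to0$, this tends to $3W^2/4\pi\rho c^2R^3$. Inserting both expressions in Eq. (2.6) gives

$$
s_{\rm bulk}-s_{\rm cl}=\frac{W^2}{4\pi\rho c^4R}\,g_w=\frac{\pi\hbar\alpha c}{R}\,g_w, \tag{B3}
$$

which proves Eq. (4.4).

### 3. Nonspherical dots

We choose units with $R=c=\rho=1$, so that $x=\kappa=\nu$. The letter $C$ denotes constants that depend only on $\mu/K$. Put $p=|W|\delta$ and $[\theta]=\sup_{r\le1/2}|\nabla\theta|$. Since $\int w_1=0$ and $r_0\le1/2$, every smooth function $\theta$ satisfies

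$$
\Big|\int w_1\,\theta\,d^3r\Big|\le p\,[\theta]. \tag{B4}
$$

*The spherical part.* The power series of $W_\nu$ gives $|W_\nu/W-1|\le i_0(\eta\nu)-1$. With $\gamma$ from Eq. (4.5) and $\eta\le1/2$, it follows that

$$
|1-\gamma|\le C\nu^2\quad(\nu\le1),\qquad |\gamma|\le C\nu^{-2}\quad(\nu\ge1). \tag{B5}
$$

It also follows that

$$
|g_w-g|\le4\eta^2\big[i_0(\nu/2)^2-1\big]\frac{\nu\,k_1(\nu)}{i_1(\nu)}\le\frac{C\eta^2}{1+\nu^2}.
$$

The function $g$ is positive and continuous, and $\nu^2g\to3$ at infinity. Hence $(1+\nu^2)^{-1}\le Cg$, and

$$
|\Delta-\Delta_0|\le C\eta^2\Delta_0. \tag{B6}
$$

*The remainder in Eq. (4.1).* By Eq. (4.5), $w_0$ drops out of $\Lambda$. We therefore need a bound on $[\theta-\gamma\bar\theta]$, where $\theta=\nabla\!\cdot U$ and $\bar\theta=\nabla\!\cdot\bar U$.

Fix a smooth radial function $\zeta\ge0$ with integral 1 and support in $r<1/4$. Integration by parts gives $[\zeta*\nabla\!\cdot Y]\le C\|Y\|$ for any field $Y$. In $r<3/4$, the mean value property gives

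$$
\zeta*\theta=\hat\zeta\,\theta,\qquad \zeta*\bar\theta=\bar\theta,\qquad \hat\zeta=\int\zeta\,i_0(\nu r)\,d^3r\ge1 .
$$

Hence $[\theta]\le C\|U\|$ and $[\bar\theta]\le C\|\bar U\|$, uniformly in $\nu$.

We also have $\bar U=U+\nu^2Y$ with $Y=L_{\rm cl}^{-1}U$. The Korn and Poincaré inequalities give $\|Y\|\le C\|U\|$.

For $\nu\ge1$, these bounds and Eq. (B5) yield

$$
[\theta-\gamma\bar\theta]\le C\big(1+|\gamma|(1+\nu^2)\big)\|U\|\le C\|U\| .
$$

For $\nu\le1$, we use $\hat\zeta-1\le C\nu^2$ and the identity

$$
\bar\theta-\theta=\nu^2\,\zeta*\nabla\!\cdot Y+(\hat\zeta-1)\,\theta .
$$

Together with Eq. (B5), this gives $[\theta-\gamma\bar\theta]\le C\nu^2\|U\|$.

By Eq. (B4), $\Lambda\le Cp\min(\nu^2,1)$. Equation (4.1) thus becomes

$$
s\ge s_{\rm cl}-\frac{Cp^2}{1+\nu^4}. \tag{B7}
$$

*Comparison with bulk.* By rotational invariance, $s_{\rm cl}$ and $s_{\rm bulk}$ are each the sum of separate contributions from $w_0$ and $w_1$. The difference of the $w_0$ contributions is Eq. (B3). For $w_1$, put $B(\nu)=\chi_{\rm bulk}(\nu)-\chi_{\rm cl}(\nu)\ge0$.

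Let $u_\nu$ be the bulk solution (B1) for $w_1$, and let $b_\nu$ be its values on the unit sphere. Let $z_\nu$ be the clamped solution, extended by zero. It is the orthogonal projection of $u_\nu$ onto $H_0^1(\Omega)$ with respect to $\mathcal E_{\rm bulk}+\nu^2\|\cdot\|^2$. Therefore

$$
B(\nu)=\mathcal E_{\rm bulk}(u_\nu-z_\nu)+\nu^2\|u_\nu-z_\nu\|^2 .
$$

Define the seminorm $N(b)$ by letting $N(b)^2$ be the infimum of $\mathcal E_{\rm bulk}$ over fields equal to $b$ on the unit sphere. Then $B(\nu)\ge N(b_\nu)^2$. At $\nu=0$ equality holds, because $u_0-z_0$ is orthogonal, with respect to $\mathcal E_{\rm bulk}$, to every field vanishing on the sphere. The triangle inequality now gives

$$
B(0)-B(\nu)\le N(b_0)^2-N(b_\nu)^2\le2N(b_0)\,N(b_0-b_\nu).
$$

To estimate these seminorms, multiply $u_0$ and $u_0-u_\nu$ by a fixed smooth cutoff that equals 1 at $r=1$ and is supported in $3/4<r<2$. Only distances between $1/4$ and $5/2$ then occur in Eq. (B1).

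At these distances, the derivatives of $G_0$ of orders one to three are bounded. Those of $G_\nu-G_0$ are $O(\nu^2)$ for $\nu\le1$, because the term linear in $\nu$ is constant in space. Equation (B4) therefore gives $N(b_0)\le Cp$, and $N(b_0-b_\nu)\le Cp\nu^2$ for $\nu\le1$. For $\nu\ge1$, we simply use $B(0)-B(\nu)\le B(0)\le Cp^2$.

The $w_1$ contribution to $s_{\rm bulk}-s_{\rm cl}$ thus obeys

$$
\frac{B(0)-B(\nu)}{\nu^2}\le\frac{Cp^2}{1+\nu^2}. \tag{B8}
$$

Combining Eqs. (B3), (B7) and (B8) with $(1+\nu^2)^{-1}\le Cg$, we obtain

$$
s\ \ge\ s_{\rm bulk}-\frac{W^2}{4\pi}\big(g_w+C\delta^2g\big).
$$

Applying $\mathcal M$ gives the lower bound in Eq. (4.7). Equation (4.8) then follows from Eq. (B6) and $\delta\le2\eta$.

### 4. Shell of finite stiffness

Add to the bulk energy form the term $k\beta^2$, where $\beta$ is the mean radial displacement at $r=R$. Only the radial fields are affected. They obey a $\delta$-shell scattering problem with absolutely continuous spectrum, so $|P(t)|$ converges.

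Let $Z(\nu)>0$ be the infimum of $\mathcal E_{\rm bulk}+\nu^2\|\cdot\|^2$ over radial fields with $\beta=1$. It is nondecreasing in $\nu$. Let $h(\nu)=F(U)$ for the radial field $U\in\mathcal N_\nu$ with $\beta=1$.

In the radial sector, Eq. (2.4) gives $\chi=\chi_{\rm cl}+h(\nu)^2/[Z(\nu)+k]$. Equation (4.5) gives $h(\nu)=\gamma h(0)$. Therefore

$$
s-s_{\rm cl}=\frac{h(0)^2}{\nu^2\,[Z(\nu)+k]}\Big[\frac{Z(\nu)-Z(0)}{Z(0)+k}+1-\gamma^2\Big].
$$

This expression lies between zero and $Z(\nu)/[Z(\nu)+k]$ times its value at $k=0$, which is Eq. (B3). By dominated convergence, $S$ decreases from $S_{\rm bulk}$ to $S_{\rm bulk}-\Delta$ as $k$ increases from $0$ to $\infty$.
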